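\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[normalem]{ulem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\renewcommand{\labelenumi}{\textit{\roman{enumi}.)}}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\Rat}{\mathcal{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Cont}{\mathscr{C}}
\newcommand{\Herm}{\mathrm{H}}
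\newcommand{\bd}{\mathrm{bd}}
\newcommand{\rt}{\mathrm{rt}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Sus}{\textit{Su}$^*$}
\newcommand{\neu}[1]{\uline{#1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert_\infty}
\newcommand{\set}[2]{\big\{\,#1\;\big|\;#2\,\big\}}

\title{A Short Construction of the Universal Continuous Calculus for \Sus-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A short proof is given of Schötz's theorem that finitely many commuting Hermitian elements of a
  \Sus-algebra admit a universal continuous calculus, including its explicit description and all its
  additional properties. The calculus is built directly on the spectrum, as an algebra of fractions of
  functions vanishing at infinity. One elementary lemma on ideals supplies the necessary norm estimate.
  The proof uses no Positivstellensatz, no classification of closed ideals and no representation theory.
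\end{abstract}

\section{Introduction}
Unless stated otherwise, $^*$-algebras are complex and have a unit. The \Sus-algebras of
\cite{schoetz:equivalence} are ordered $^*$-algebras that behave much like $C^*$-algebras although their
elements need not be bounded. Which continuous functions can be applied to commuting Hermitian elements
$a_1,\dots,a_N$ of such an algebra?

In the related setting of uniformly complete $f$-algebras with unit, all continuous functions of polynomial
growth on $\RR^N$ can be applied \cite[Thm.~4.12]{buskes}; see \cite{munoz} for a recent treatment. But the
functions that make sense for a given tuple may grow faster, or may be defined on only part of $\RR^N$.
Schötz \cite[Thm.~5.11]{schoetz:calculus} showed that in a \Sus-algebra there is always a largest calculus,
through which every other one factors, and described it explicitly.

His proof first derives the positivity of a rational calculus from P\'olya's theorem, applied to a form in
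$2N+1$ variables. That calculus is extended to functions on a sphere and then to unbounded functions on
$\RR^N$. Finally, a Nullstellensatz for closed ideals of algebras of unbounded functions, developed for this
purpose, identifies the kernel, and the quotient is the universal calculus.

The proof below starts from the spectrum $X$ instead. Its one substantial step is the estimate
$\norm{f(a)} \le \sup_{x\in X}\abs{f(x)}$ for certain rational functions $f$. This gives a calculus on
$\Cont_0(X)$ by continuity, and the universal calculus by taking fractions. There is no kernel to divide
out, and positivity comes for free at the end, because positive functions then have square roots. So both
P\'olya's theorem and the Nullstellensatz disappear. Nor is the bounded case assumed: the Gelfand--Naimark
theorem and the continuous calculus of $C^*$-algebras are not used. The only results quoted are the basic
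properties of the uniform norm and the theorems of Stone--Weierstraß and Tietze.

Several ideas are borrowed. From \cite{schoetz:calculus} come the definitions and the statement, the
approximation by polynomials in the functions $r_n$, the denominators $h_f$, and the short arguments for
minimality of the spectrum and for properness. The infimum in Lemma~\ref{lemma:ideal} is the cut familiar
from proofs of the Stone--Krivine--Kadison--Dubois theorem, see \cite{becker} and \cite[Chap.~5]{marshall};
here it is applied finitely often and no maximal object is needed. Adding one element at a time is a
classical way of treating joint spectra, cf.~\cite{harte} and \cite[Sec.~2.4]{blackadar}, and extending a
calculus by fractions is standard in operator theory \cite[Chap.~1]{haase}.

Sections~\ref{sec:prelim} and \ref{sec:def} collect notation and definitions.
Section~\ref{sec:estimate} proves the norm estimate, and Section~\ref{sec:construction} deduces the full
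statement of \cite[Thm.~5.11]{schoetz:calculus} as Theorem~\ref{theorem:main}.

\section{Preliminaries}\label{sec:prelim}
Scalars are identified with multiples of the unit. An \neu{ordered $^*$-algebra} is a $^*$-algebra $\A$ with
a translation-invariant partial order on its Hermitian part $\A_\Herm$, such that $1\ge0$ and $d^*c\,d\ge0$
whenever $c\ge0$ and $d\in\A$. It is \neu{Archimedean} if $c\le\epsilon b$ for some fixed $b\ge0$ and all
$\epsilon>0$ forces $c\le0$. In this case put
\[
  \norm{c} \coloneqq \inf\set{\lambda>0}{c^*c\le\lambda^2}
  \qquad\text{and}\qquad
  \A^\bd \coloneqq \set{c\in\A}{\norm{c}<\infty}.
\]
By \cite[Lemma~3.1, Thm.~3.2]{cimpric} and \cite[Sec.~3]{schoetz:equivalence}, $\A^\bd$ is a unital
$^*$-subalgebra on which $\norm{\,\cdot\,}$ is a submultiplicative, $^*$-invariant norm, and for
$c\in\A_\Herm$ and $\lambda\ge0$ the conditions $\norm{c}\le\lambda$, $c^2\le\lambda^2$ and
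$-\lambda\le c\le\lambda$ are equivalent.

A Hermitian $c$ is \neu{coercive} if $c\ge\epsilon$ for some $\epsilon>0$. A \neu{\Sus-algebra} is an
Archimedean ordered $^*$-algebra in which coercive elements are invertible and which is complete for the
metric $\min\{\norm{b-c},1\}$. Completeness just says that $\A^\bd$ is a Banach space, since a Cauchy
sequence eventually stays in one translate of $\A^\bd$.

For closed $Y\subseteq\RR^N$, let $\Cont(Y)$ be the continuous complex functions on $Y$ with the pointwise
order, $\Cont_0(Y)$ those vanishing at infinity, and $\pr_1,\dots,\pr_N$ the coordinate functions. Here
$\norm{\,\cdot\,}$ is the supremum norm, which is $0$ if $Y=\emptyset$. By the Stone--Weierstraß theorem, a
possibly non-unital $^*$-subalgebra of $\Cont_0(Y)$ is dense if it separates points and has no common zero.
By Tietze's theorem, the restriction map $\Cont(\RR^N)\to\Cont(Y)$ is surjective.

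From now on, fix a \Sus-algebra $\A$ and a tuple $a=(a_1,\dots,a_N)$ of pairwise commuting Hermitian
elements. The bicommutant $\B\coloneqq\{a_1,\dots,a_N\}''$ is a commutative unital $^*$-subalgebra. It
contains the $a_n$, and it contains the inverse of each of its elements that is invertible in $\A$. Write
$\HH\coloneqq(\B^\bd)_\Herm$, a commutative real algebra.

\begin{lemma}\label{lemma:basic}
  The algebras $\B^\bd$ and $\HH$ are complete. Moreover:
  \begin{enumerate}
    \item The inverse of a coercive element of $\B$ lies in $\HH$.
    \item If $e,y\in\HH$, $y\ge0$ and $M>\norm{e}$, then $ey\le My$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For completeness it suffices to show that a limit $c\in\A^\bd$ of elements of $\HH$ commutes with every
  Hermitian $d\in\{a_1,\dots,a_N\}'$. Given $\epsilon>0$, choose $e\in c+\HH$ with $\norm{e}\le\epsilon$.
  Expanding $(e\mp\mathrm{i}\epsilon d)^*(e\mp\mathrm{i}\epsilon d)\ge0$ gives
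  $\pm\mathrm{i}(cd-dc)=\pm\mathrm{i}(ed-de)\le\epsilon(1+d^2)$. As $\A$ is Archimedean, $cd=dc$.

  For \textit{i.)}, $c\ge\epsilon$ gives $c^2=(c-\epsilon)^2+2\epsilon(c-\epsilon)+\epsilon^2\ge\epsilon^2$,
  and multiplying by $c^{-1}$ on both sides gives $c^{-2}\le\epsilon^{-2}$. For \textit{ii.)}, the binomial
  series yields $w\in\HH$ with $w^2=1-e/M$, so $My-ey=Mwyw\ge0$.
\end{proof}

\section{Universal Continuous Calculus -- Definitions}\label{sec:def}
The next two definitions are those of \cite[Sec.~3]{schoetz:calculus}.

\begin{definition}
  A \neu{continuous calculus} for $a$ is a triple $(Y,\JJ,\Psi)$, where $Y\subseteq\RR^N$ is closed, $\JJ$ is
  a $^*$-subalgebra of $\Cont(Y)$ containing $\Cont(Y)^\bd$ and all $\pr_n$, and $\Psi\colon\JJ\to\A$ is a
  positive unital $^*$-homomorphism with $\Psi(\pr_n)=a_n$ for all $n$. A continuous calculus
  $(X,\F,\Gamma)$ is \neu{universal} if for every such triple one has $X\subseteq Y$, and $f|_X\in\F$ and
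  $\Gamma(f|_X)=\Psi(f)$ for all $f\in\JJ$. In this case $X$ is the \neu{spectrum} of $a$.
\end{definition}

\begin{definition}
  A commutative \Sus-algebra $\F$ is \neu{of finite type} with \neu{generators}
  $c_1,\dots,c_N\in\F_\Herm$ if the following holds for $q\coloneqq1+c_1^2+\dots+c_N^2$:
  \begin{enumerate}
    \item Each element of $\F$ has the form $gh^{-1}$, where $h$ is invertible in $\F$ and $g,h$ lie in the
      closed unital $^*$-subalgebra of $\F^\bd$ generated by $q^{-1},c_1q^{-1},\dots,c_Nq^{-1}$.
    \item The element $q$ is \neu{proper}: given $\lambda>0$ and a positive $f\in\F$, there are a real
      $\mu\ge0$ and a positive $b\in\F$ such that every $\epsilon>0$ admits a $k\in\NN_0$ with
      $f\le\mu+(q/\lambda)^k+\epsilon b$.
  \end{enumerate}
\end{definition}

We need the following functions on $\RR^N$, whose restrictions are denoted by the same symbols:
\[
  p\coloneqq1+\sum_{n=1}^N\pr_n^2,\qquad
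  r_0\coloneqq\frac1p,\qquad
  r_n\coloneqq\frac{\pr_n}{p},\qquad
  \Delta_x\coloneqq\sum_{n=1}^N(x_n-\pr_n)^2\quad(x\in\RR^N).
\]
Let $\Cont_\rt(\RR^N)$ consist of the functions $f=\pi/p^k$ with $\pi$ a polynomial and $k\in\NN_0$. Since
$p(a)\ge1$ is invertible, one can set $f(a)\coloneqq\pi(a)p(a)^{-k}\in\B$. Clearing denominators shows that
$f\mapsto f(a)$ is a well-defined unital $^*$-homomorphism. Nothing is claimed yet about its positivity.

Let $\Rat\subseteq\Cont_\rt(\RR^N)$ be the non-unital $^*$-algebra of polynomials in $r_0,\dots,r_N$ without
constant term. As $r_0>0$ and $r_n/r_0=\pr_n$, the Stone--Weierstraß theorem shows that $\Rat|_Y$ is dense in
$\Cont_0(Y)$ for every closed $Y\subseteq\RR^N$. Finally, for $f\in\Cont(Y)$ put
\[
  h_f\coloneqq(\abs{f}^2+p)^{-1}.
\]
Both $h_f$ and $fh_f$ lie in $\Cont_0(Y)$, because $0<h_f\le p^{-1}$ and $\abs{f}h_f\le p^{-1/2}$.

\begin{lemma}\label{lemma:anycalculus}
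  Every continuous calculus $(Y,\JJ,\Psi)$ for $a$ is contractive on $\Cont(Y)^\bd$ and fulfils
  $\Psi(f|_Y)=f(a)$ for $f\in\Cont_\rt(\RR^N)$. For all $f\in\JJ$, the element $\Psi(h_f)$ is invertible and
  $\Psi(f)=\Psi(fh_f)\Psi(h_f)^{-1}$.
\end{lemma}
\begin{proof}
  For the first claim apply $\Psi$ to $\abs{f}^2\le\norm{f}^2$. The others hold because $p$ and $h_f$ are
  invertible elements of $\JJ$ and $\Psi$ preserves inverses.
\end{proof}

\section{Ideals and the Norm Estimate}\label{sec:estimate}
The candidate for the spectrum is
\begin{equation}\label{eq:X}
  X\coloneqq\set{x\in\RR^N}{\Delta_x(a)\text{ is not coercive}}.
\end{equation}
This set is closed: the parallelogram identity gives $2\Delta_y(a)\ge\Delta_x(a)-2\abs{x-y}^2$, so
coercivity at $x$ implies coercivity at all nearby $y$. Points of $X$ will be produced by the following
lemma, which makes any one element congruent to a real number. Ideals are not assumed to be closed.

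\begin{lemma}\label{lemma:ideal}
  Let $\V\neq\HH$ be an ideal of $\HH$ and $d\in\HH$. Then
  \[
    t\coloneqq\inf\set{s\in\RR}{d+v\le s\text{ for some }v\in\V}
  \]
  is finite, and $\V+(t-d)\HH\neq\HH$.
\end{lemma}
\begin{proof}
  The value $s=\norm{d}$ is admissible. No $s<-\norm{d}$ is, since then $-v\ge d-s$ would be a coercive
  element of $\V$, hence invertible in $\HH$. So $t$ is finite.

  Write $\equiv$ for congruence modulo $\V$, and $c\preceq c'$ if $c+v\le c'$ for some $v\in\V$. This relation
  is transitive, depends only on congruence classes, and respects sums and positive scalar multiples. Suppose
  that $(t-d)e\equiv1$ for some $e\in\HH$. Choose $M>\norm{e}$, and put $\delta\coloneqq1/(3M)$ and
  $y\coloneqq t+\delta-d$. By definition of $t$, the element $y$ is congruent to a positive one, so
  $ey\preceq My$ by Lemma~\ref{lemma:basic}. Therefore
  \[
    2M\delta = 1-M\delta \le 1+\delta e \equiv ey \preceq My.
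  \]
  Dividing by $M$ gives $d\preceq t-\delta$, contrary to the definition of $t$.
\end{proof}

\begin{proposition}\label{proposition:estimate}
  The estimate $\norm{f(a)}\le\norm{f|_X}$ holds for all $f\in\Rat$. Consequently there is a contractive
  $^*$-homomorphism $\Phi\colon\Cont_0(X)\to\B^\bd$ with $\Phi(f|_X)=f(a)$ for all $f\in\Rat$.
\end{proposition}
\begin{proof}
  The elements $b_n\coloneqq r_n(a)$ satisfy
  \begin{equation}\label{eq:sphere}
    b_0^2+b_1^2+\dots+b_N^2=b_0 .
  \end{equation}
  As $b_0=p(a)^{-1}\in\HH$, all $b_n$ lie in $\HH$, and so $f(a)\in\B^\bd$. We may assume $f(a)\neq0$, hence
  $\HH\neq\{0\}$. Apply Lemma~\ref{lemma:ideal} to the zero ideal and $d=f(a)^*f(a)$, for which the infimum
  is $\norm{f(a)}^2$. Then enlarge the resulting ideal by applying the lemma to $b_0,\dots,b_N$ in turn. This
  yields an ideal $\V\neq\HH$ and real numbers $t_0,\dots,t_N$ such that, modulo $\V$,
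  \[
    f(a)^*f(a)\equiv\norm{f(a)}^2
    \qquad\text{and}\qquad
    b_n\equiv t_n\quad\text{for }n=0,\dots,N.
  \]
  Congruent real numbers are equal because $1\notin\V$. Writing $\abs{f}^2=\pi(r_0,\dots,r_N)$ with a real
  polynomial $\pi$ without constant term, and using \eqref{eq:sphere}, we thus obtain
  \[
    \pi(t_0,\dots,t_N)=\norm{f(a)}^2>0
    \qquad\text{and}\qquad
    t_0^2+\dots+t_N^2=t_0 .
  \]
  By the first relation the $t_n$ are not all zero, so $t_0>0$ by the second. The point
  $x\coloneqq(t_1/t_0,\dots,t_N/t_0)$ fulfils $p(x)=1/t_0$. Hence $r_n(x)=t_n$ for $n=0,\dots,N$, and
  $\abs{f(x)}=\norm{f(a)}$. Moreover,
  \[
    b_0^2\,\Delta_x(a)=\sum_{n=1}^N(x_nb_0-b_n)^2\equiv0 .
  \]
  If $\Delta_x(a)$ were coercive, multiplication by its inverse, which lies in $\HH$, would give
  $t_0^2\equiv b_0^2\equiv0$. So $x\in X$, and the estimate is proved.

  It follows that $f|_X\mapsto f(a)$ is a well-defined contractive $^*$-homomorphism on $\Rat|_X$. It extends
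  to $\Cont_0(X)$ by density, since $\B^\bd$ is complete.
\end{proof}

\section{Universal Continuous Calculus -- Construction}\label{sec:construction}
It remains to admit as denominators the strictly positive functions that $\Phi$ makes invertible. Let
\[
  \D\coloneqq\set{h\in\Cont_0(X)}{h(x)>0\text{ for all }x\in X,\text{ and }\Phi(h)\text{ is invertible in }\A},
\]
and define
\begin{equation}\label{eq:fractions}
  \F\coloneqq\set{g/h}{g\in\Cont_0(X),\ h\in\D},
  \qquad
  \Gamma(g/h)\coloneqq\Phi(g)\Phi(h)^{-1}\in\B .
\end{equation}

\begin{proposition}\label{proposition:fractions}
  The triple $(X,\F,\Gamma)$ is a continuous calculus for $a$, and $\Gamma$ extends $\Phi$. A function
  $f\in\Cont(X)$ lies in $\F$ if and only if $\Phi(h_f)$ is invertible in $\A$, and then
  $\Gamma(f)=\Phi(fh_f)\Phi(h_f)^{-1}$.
\end{proposition}
\begin{proof}
  The set $\D$ contains $r_0$ and is closed under products. If $g/h=g'/h'$, then
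  $\Phi(g)\Phi(h')=\Phi(g')\Phi(h)$ in the commutative algebra $\B$, so $\Gamma$ is well-defined. By the
  rules for adding, multiplying and conjugating fractions, $\F$ is a unital $^*$-subalgebra of $\Cont(X)$ and
  $\Gamma$ is a unital $^*$-homomorphism. The identity $f=(fr_0)/r_0$ shows that $\Cont(X)^\bd\subseteq\F$
  and that $\Gamma$ extends $\Phi$. Also $\pr_n=r_n/r_0$ lies in $\F$ and is mapped to $a_n$. If $g/h\ge0$,
  then $g/h$ is the square of $\sqrt{gh}/h\in\F_\Herm$, so $\Gamma$ is positive.

  If $\Phi(h_f)$ is invertible, then $h_f\in\D$ and $f=(fh_f)/h_f\in\F$. The converse and the formula follow
  from Lemma~\ref{lemma:anycalculus}.
\end{proof}

In \cite{schoetz:calculus} the result is phrased in terms of functions on all of $\RR^N$, starting from the
algebra $\Cont_\Sph(\RR^N)\coloneqq\CC+\Cont_0(\RR^N)$ of continuous functions with a limit at infinity. That
formulation is part~\textit{ii.)} below.

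\begin{theorem}\label{theorem:main}
  Pairwise commuting Hermitian elements $a_1,\dots,a_N$ of a \Sus-algebra $\A$ have a universal continuous
  calculus $(X,\F,\Gamma)$. It has the following properties:
  \begin{enumerate}
    \item The spectrum $X$ consists of those $x\in\RR^N$ for which $\sum_{n=1}^N(x_n-a_n)^2$ is not coercive.
    \item There is a unique continuous map $\Phi_\Sph\colon\Cont_\Sph(\RR^N)\to\A$ that agrees with
      $f\mapsto f(a)$ on $\Cont_\Sph(\RR^N)\cap\Cont_\rt(\RR^N)$. The formulas
      \begin{align*}
        \II_\RR&\coloneqq\set{f\in\Cont(\RR^N)}{\Phi_\Sph(h_f)\text{ is invertible in }\A},\\
        \Phi_\RR(f)&\coloneqq\Phi_\Sph(fh_f)\,\Phi_\Sph(h_f)^{-1}
      \end{align*}
      define a continuous calculus $(\RR^N,\II_\RR,\Phi_\RR)$. One has $\F=\set{f|_X}{f\in\II_\RR}$, and
      $\Gamma(f|_X)=\Phi_\RR(f)$ for all $f\in\II_\RR$.
    \item The map $\Gamma$ is injective and an order embedding, with image in $\{a_1,\dots,a_N\}''$.
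    \item The algebra $\F$ is a commutative \Sus-algebra of finite type with generators $\pr_1,\dots,\pr_N$.
    \item If $f\in\Cont(X)$ is coercive and $\Gamma(f^{-1})$ is invertible in $\A$, then $f\in\F$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Take the continuous calculus given by \eqref{eq:X} and \eqref{eq:fractions}, and let $(Y,\JJ,\Psi)$ be any
  other one. If $x\notin Y$, then $\Delta_x|_Y$ is coercive because $Y$ is closed. So is its image
  $\Delta_x(a)$ under $\Psi$, and thus $x\notin X$. This shows $X\subseteq Y$. The contractive linear maps
  $g\mapsto\Psi(g)$ and $g\mapsto\Phi(g|_X)$ on $\Cont_0(Y)$ agree on the dense subspace $\Rat|_Y$ by
  Lemma~\ref{lemma:anycalculus}, hence everywhere. For $f\in\JJ$, the same lemma now shows that
  $\Phi(h_{f|_X})=\Psi(h_f)$ is invertible. By Proposition~\ref{proposition:fractions}, $f|_X\in\F$ and
  \[
    \Gamma(f|_X)=\Psi(fh_f)\Psi(h_f)^{-1}=\Psi(f).
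  \]
  This proves universality, and with it part~\textit{i.)}.

  For part~\textit{ii.)}, the map $\Phi_\Sph(f)\coloneqq\Gamma(f|_X)$ is as required by
  Lemma~\ref{lemma:anycalculus}, and it is unique because $\CC+\Rat$ is dense in $\Cont_\Sph(\RR^N)$.
  Proposition~\ref{proposition:fractions} says that $\II_\RR$ is the preimage of $\F$ under restriction to
  $X$ and that $\Phi_\RR(f)=\Gamma(f|_X)$. So $(\RR^N,\II_\RR,\Phi_\RR)$ is a continuous calculus, and
  $\II_\RR$ restricts onto $\F$ by Tietze's theorem.

  For part~\textit{iii.)}, the image lies in $\B$ by construction. Let $f=g/h$ as in \eqref{eq:fractions} be
  real-valued with $\Gamma(f)\ge0$. Then $u\coloneqq hfh=gh$ is bounded and $\Gamma(u)\ge0$. Suppose that
  $f(x)<0$ for some $x\in X$. There are then $\epsilon,\rho>0$ such that $u\le-\epsilon$ wherever
  $\Delta_x<\rho$. With $M\coloneqq(\norm{u}+\epsilon)/\rho$ one has $u+\epsilon\le M\Delta_x$ on all of $X$.
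  Applying $\Gamma$ gives $\epsilon\le M\Delta_x(a)$, which contradicts $x\in X$. So $\Gamma(f)\ge0$ implies
  $f\ge0$. Injectivity follows by applying this to $\pm\operatorname{Re}f$ and $\pm\operatorname{Im}f$ for
  $f\in\ker\Gamma$.

  For part~\textit{iv.)}, the pointwise order is Archimedean, and $\F^\bd=\Cont(X)^\bd$ is complete and
  contains the inverses of all coercive functions. So $\F$ is a \Sus-algebra. In a fraction $g/h$ as in
  \eqref{eq:fractions}, both $g$ and $h$ lie in the closure of $\Rat|_X$, and $h^{-1}=h/h^2\in\F$. To see
  that $p$ is proper, let $\lambda>0$ and a positive $f\in\F$ be given, and let $\mu\ge0$ bound $f$ on the
  compact subset of $X$ where $p\le2\lambda$. For $\epsilon>0$ choose $k$ with $2^k\ge\epsilon^{-1}$. Outside
  that subset, $f\le\epsilon^{-1}+\epsilon f^2\le(p/\lambda)^k+\epsilon f^2$. Hence
  $f\le\mu+(p/\lambda)^k+\epsilon f^2$ on $X$.

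  For part~\textit{v.)}, the function $h\coloneqq r_0f^{-1}\in\Cont_0(X)$ is strictly positive, and
  $\Phi(h)=p(a)^{-1}\Gamma(f^{-1})$ is invertible. So $h\in\D$ and $f=r_0/h\in\F$.
\end{proof}

In particular, $f(a)=\Gamma(f|_X)\ge0$ for every pointwise positive $f\in\Cont_\rt(\RR^N)$. For
\Sus-algebras, the inequality with which the original construction begins is thus a consequence of the
theorem. Its version for incomplete algebras, \cite[Lemma~5.1]{schoetz:calculus}, is neither needed nor
reproved here.

\end{document}
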